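\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\overline{\R^3}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Cantor Julia sets with prescribed local genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-empty set of non-negative integers, finite or infinite, is exactly the set of local genera of a Cantor Julia set of a uniformly quasiregular map of $\Sph$. The map can be chosen hyperbolic if and only if the set is finite. This extends the theorem of Fletcher, Stoertz and Vellis that realizes each one-element set, and answers questions of those authors.
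\end{abstract}

\maketitle

\section{Introduction}

All Cantor sets in the plane are embedded in the same way, so topology cannot tell one Cantor Julia set of a rational map from another. In $\Sph$ the role of rational maps is taken by uniformly quasiregular (UQR) maps, and Cantor sets may be wild. \v{Z}eljko \cite{Z} measured the wildness of a Cantor set $X\subset\R^3$ by its genus $g(X)$ and by its local genus $g_x(X)$ at each point $x$. This paper is about the set
\[ \G(X)=\{g_x(X):x\in X\} \]
when $X$ is the Julia set $J(f)$ of a UQR map.

The Julia sets in the original examples of Iwaniec and Martin \cite{IM} are tame, so that $\G(J(f))=\{0\}$. Fletcher and Wu \cite{FW} realized an Antoine necklace as a Julia set, and Fletcher and Stoertz \cite{FS} realized a Cantor set of genus two. Fletcher, Stoertz and Vellis then obtained $\G(J(f))=\{g\}$ for every $g\geq1$ \cite[Theorem 1.1]{FSV}, as well as examples in which $\G(J(f))$ contains both $0$ and $g$ \cite[Theorem 1.5]{FSV}. They asked whether every finite set of non-negative integers occurs. The recent survey \cite{FV2} records these results and asks, more generally, which sets of non-negative integers occur. We prove that there is no restriction.

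\begin{theorem}\label{thm:main}
Let $S$ be any non-empty set of non-negative integers. There is a UQR map $f:\Sph\to\Sph$ whose Julia set is a Cantor set with
\[ \G(J(f))=S \qquad\text{and}\qquad g(J(f))=\sup S. \]
\end{theorem}

A Cantor Julia set of a hyperbolic UQR map has finite genus \cite[Theorem 1.2]{FSV}. This turns out to be the only restriction that hyperbolicity places on $\G(J(f))$.

\begin{theorem}\label{thm:hyp}
The map in Theorem \ref{thm:main} can be chosen hyperbolic if and only if $S$ is finite.
\end{theorem}

For instance, there is a Julia set whose local genera are exactly the primes. In all our examples every point has finite local genus. We do not treat sets $\G(J(f))$ that contain $\infty$.

The proof has two parts. The first is a general way to complete a partially defined dynamical system to a UQR map whose Julia set runs along a prescribed graph and all its preimages. A surface that avoids the Julia set can cut an edge of one of these graphs only at the cost of a prescribed amount of genus. Theorem \ref{thm:hyp} follows quickly.

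The second part treats infinite sets. We construct repellers of degree two and uniformly bounded dilatation whose defining handlebodies have any large genus $k$. Each pull-back doubles the genus and adds one binary digit of $k$. Infinitely many of these repellers are then placed near a single branch point, which is mapped to a repelling fixed point as in Brolin's cubic example \cite{Br}.

Several ingredients come from earlier work. Chains of completely linked ladders, and the idea of passing a linking argument up through the levels of a chain, are from \cite{FSV}. The combination of winding maps with the Berstein--Edmonds theorem follows \cite{FW,FS,FSV}, and the conformal trap is due to Iwaniec and Martin \cite{IM}. Our repellers are modifications of Mayer's power maps \cite{Ma}, in the degree two form of \cite[Appendix B]{FSV}. Nicks \cite{Ni} has also obtained Cantor repellers by altering a power map inside a ball.

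\medskip

Section \ref{sec:prelim} collects the tools. Section \ref{sec:chains} contains the completion procedure, and Section \ref{sec:bounds} gives bounds for the local genus and proves Theorem \ref{thm:hyp}. The repellers are built in Section \ref{sec:rep} and assembled in Section \ref{sec:model}. Section \ref{sec:final} finishes the proof of Theorem \ref{thm:main}. A straightening lemma is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Embeddings, similarities and branched coverings preserve orientation. Graphs are finite and polygonal. Balls and handlebodies are compact, and are PL unless the context shows otherwise. A \emph{surface} is a closed connected PL surface in $\R^3$, and a \emph{cell} is an open subset of $\R^3$ homeomorphic to $\R^3$. Homology has rational coefficients. A subset of $Y$ \emph{carries} $H_1(Y)$, or $\pi_1(Y)$, if its inclusion is surjective on that group. We use general position, regular neighborhoods and the disc theorem freely; see \cite{RS}.

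\subsection{Uniformly quasiregular maps}

We refer to \cite{Ri} for quasiregular maps. A quasiregular map $f:\Sph\to\Sph$ is \emph{UQR} if its iterates have uniformly bounded dilatation. Its Julia set $J(f)$ is the set of points near which the iterates are not normal. It is perfect if $f$ is not injective; see \cite{FN}. A \emph{branch point} is a point at which $f$ is not a local homeomorphism, and its image is a \emph{branch value}. The map is \emph{hyperbolic} if the closure of the union of the forward orbits of the branch points misses $J(f)$.

We shall glue quasiconformal maps as follows. Let $\psi_i:U_i\to\R^3$ be $K$-quasiconformal embeddings with disjoint images in a bounded set, and let $\chi_i$ be $K$-quasiconformal homeomorphisms with compact support in $U_i$. Then
\begin{equation}\label{eq:glue}
h=\psi_i\circ\chi_i\circ\psi_i^{-1}\ \text{ on each }\psi_i(U_i),\qquad h=\id\ \text{ elsewhere},
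\end{equation}
is $K^3$-quasiconformal, being the limit of the maps that use only finitely many $i$. Note that $h\circ\psi_i=\psi_i\circ\chi_i$.

An \emph{$\eta$-similarity} is a map $\sigma\circ(\id+u)$, where $\sigma$ is a similarity and $u$ is $\eta$-Lipschitz. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:straight}
Let $K\geq1$ and $\eta>0$. The constants $K'$ and $\delta>0$ below do not depend on $\psi$.
\begin{enumerate}[(i)]
\item Let $Q\subset\intr Q^+$ be PL or round balls. For every $K$-quasiconformal embedding $\psi$ of $\intr Q^+$ there is a $K'$-quasiconformal homeomorphism $\chi$, with compact support in $\intr Q^+$, such that $\psi\circ\chi$ is a similarity on $Q$.
\item Let $e$ be a segment in a convex open set $V$, and let $Q_1,Q_2\subset V$ be disjoint round balls centered at its ends. Let $R\subset V$ be a closed solid cylinder whose axis lies in the interior of $e$ and whose end discs lie in $\intr Q_1$ and $\intr Q_2$. Let $\psi$ be a $K$-quasiconformal embedding of $V$ that is a similarity on $Q_1$ and on $Q_2$. Then there is a $K'$-quasiconformal homeomorphism $\chi$, supported in $R$, such that $\psi\circ\chi$ is an $\eta$-similarity on $B(x,\delta)$ for every $x\in e$.
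\end{enumerate}
\end{lemma}

\subsection{Cantor sets and genus}

A \emph{defining sequence} for a Cantor set $X\subset\R^3$ is a sequence $(M_i)$ of finite disjoint unions of handlebodies with $M_{i+1}\subset\intr M_i$ and $X=\bigcap M_i$. The genus $g(X)$ is the least $k\leq\infty$ such that, in some defining sequence, all components have genus at most $k$. The local genus $g_x(X)$ is defined in the same way, using only the components that contain $x$.

We use the following form of the definition; compare \cite[Lemma 3.1]{GR}.
\begin{quote}
$g_x(X)\leq k$ if and only if $x$ lies in arbitrarily small handlebodies of genus at most $k$ whose boundaries miss $X$.
\end{quote}
Indeed, a nested sequence of such handlebodies $A_i$ is completed to a defining sequence by adding to $A_i$ those components of a sufficiently fine stage of $(M_j)$ that lie outside $A_i$. We take this criterion as the definition of $g_x(X)$ for an arbitrary compact set $X$. If all these numbers are finite, then $X$ is totally disconnected.

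Embeddings of open subsets of $\R^3$ can be approximated by PL embeddings \cite{Mo}. So, here and in defining sequences, we may also use images of handlebodies under embeddings of their neighborhoods. In particular, local genus is invariant under local homeomorphisms.

\subsection{Linking and genus}

For disjoint sets $X,Y\subset\R^3$, let $\rk(X,Y)$ be the rank of the linking pairing between $H_1(X)$ and $H_1(Y)$. For a surface $\Sigma$ and an open set $O$, let $g(\Sigma\cap O)$ be half the rank of the intersection form on $H_1(\Sigma\cap O)$. This quantity increases with $O$ and is additive over disjoint open sets.

\begin{lemma}\label{lem:link}
Let $O$ be a cell and $\Sigma$ a surface, and write $O\setminus\Sigma$ as a disjoint union of open sets $U^-$ and $U^+$. Let $X^\pm\subset U^\pm$, and let $O_1,\dots,O_s\subset O$ be disjoint cells that miss $X^-\cup X^+$. Then
\[ g(\Sigma\cap O)\geq\rk(X^-,X^+)+\sum_{l=1}^s g(\Sigma\cap O_l). \]
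\end{lemma}

\begin{proof}
Let $M^\pm$ be the closure of $U^\pm$ in $O$. Then $\Sigma'=M^-\cap M^+$ is a union of components of $\Sigma\cap O$, and the Mayer--Vietoris sequence gives
\[ H_1(\Sigma')\cong H_1(M^-)\oplus H_1(M^+). \]
Take cycles $a_1,\dots,a_r$ in $X^-$ and $b_1,\dots,b_r$ in $X^+$ with $\lk(a_i,b_j)=\delta_{ij}$. Let $\alpha_i,\beta_j\in H_1(\Sigma')$ correspond to $(a_i,0)$ and $(0,b_j)$.

Write $\gamma^\pm$ for the push-off into $U^\pm$ of a cycle $\gamma$ in $\Sigma'$. For a suitable orientation of $\Sigma'$, the intersection form is $\alpha\cdot\gamma=\lk(\alpha^-,\gamma^+)-\lk(\alpha^+,\gamma^-)$. Hence
\[ \alpha_i\cdot\gamma=\lk(a_i,\gamma),\qquad \beta_j\cdot\gamma=-\lk(b_j,\gamma). \]
It follows that $\alpha_i\cdot\alpha_j=\beta_i\cdot\beta_j=0$ and $\alpha_i\cdot\beta_j=\delta_{ij}$. A cycle in the cell $O_l$ links none of the $a_i,b_j$. So the $\alpha_i,\beta_j$ are orthogonal to every $H_1(\Sigma\cap O_l)$, and the ranks add.
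\end{proof}

\subsection{Branched coverings}

Let $\ell$ be the $x_1$-axis and $\iota$ the half-turn about $\ell$. A \emph{winding map} is a PL map $\omega(x_1,v)=(x_1,\omega_0(v))$ of $\R\times\R^2$ onto itself, with $\omega_0$ positively homogeneous of degree one, whose fibers are the orbits of $\iota$. It can be chosen to be the identity on any given compact subset of $\{x_3>0\}$. Consider the ladder
\[ \mathcal L_g=\bigl(([0,g]\times\{-1,1\})\cup(\{0,\dots,g\}\times[-1,1])\bigr)\times\{0\}. \]
Its image under $\omega$ is a tree. So $\omega$ maps a thin neighborhood of $\mathcal L_g$ in the maximum norm, which is a handlebody of genus $g$, onto a ball. Applying the disc theorem in the domain and in the target gives the following.

\begin{lemma}\label{lem:double}
Let $N$ be a handlebody, $D$ a ball, and $E\subset\intr D$ a cube centered at $0$. There is a PL double branched covering $N\to D$ whose restriction over $E$ is either of the following, prescribed in advance:
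\begin{enumerate}[(i)]
\item the inverse of two similarities that map $E$ to disjoint cubes in $\intr N$;
\item a map $\omega\circ\sigma$, where $\sigma$ is a similarity with $\sigma^{-1}(\omega^{-1}(E))\subset\intr N$.
\end{enumerate}
\end{lemma}

We also need the theorem of Berstein and Edmonds, in the following form.

\begin{theorem}[{\cite[Theorem 6.2]{BE}, \cite[Theorem 3.1]{PRW}}]\label{thm:BE}
Let $M$ be a compact connected oriented PL $3$-manifold with two boundary components $M_0$ and $M_1$. Any two PL branched coverings $M_i\to S^2\times\{i\}$ of the same degree $d\geq3$, compatible with the boundary orientations, extend to a PL branched covering $M\to S^2\times[0,1]$.
\end{theorem}

\section{Construction of Julia sets along a graph}\label{sec:chains}

\begin{definition}
Let $D$ be a ball, $E\subset\intr D$ a cube centered at $0$, and $\Omega\subset\intr E$ a finite disjoint union of handlebodies, called \emph{pieces}. A map $F:\Omega\to D$ is a \emph{model} if the following hold.
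\begin{enumerate}
\item[(M1)] $F$ maps each piece onto $D$ as a quasiregular double branched covering, and is PL near the boundary.
\item[(M2)] The iterates of $F$, where defined, have uniformly bounded dilatation.
\item[(M3)] There is a graph $\Theta$ that contains all branch values of iterates of $F$ lying outside $\Omega$.
\end{enumerate}
\end{definition}

We may follow $F$ by a PL homeomorphism of $D$ onto a larger ball that is the identity outside a very thin collar of $\partial D$. The result is a model with the same dynamics in $E$. We call this \emph{enlarging} $D$, and keep the notation. Once $\epsilon>0$ is given, $V_e$ denotes the open $\epsilon$-neighborhood of a segment $e$.

\begin{proposition}\label{prop:real}
Let $F$ be a model, let $\Gamma_0$ be a graph in $\intr D\setminus(\Omega\cup\Theta)$, and let $G\geq1$ be an integer. After enlarging $D$, there is a connected graph $\Gamma\supset\Gamma_0$ in $\intr D\setminus(\Omega\cup\Theta)$ with the following property.
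\begin{enumerate}
\item[(R1)] For each piece $N$, the graph $W=N\cap F^{-1}(\Gamma)$ is connected, and $\rk(W,\Gamma)$ is at least the genus of $N$.
\end{enumerate}
Subdivide $\Gamma$ into straight edges in any way. For every small $\epsilon>0$, the map $F$ extends to a UQR map $f$ of $\Sph$ with the following properties, where $Z=\bigcap_n f^{-n}(D)$.
\begin{enumerate}
\item[(R2)] $f^{-1}(D)$ is the disjoint union of $\Omega$ and finitely many handlebodies of genus $G$, called \emph{links}. Each link is assigned to at least one edge $e$, and then lies in $V_e$. The closure of $\Sph\setminus D$ is forward invariant and is attracted to a fixed point outside $D$.
\item[(R3)] The links are unbranched over $E$. Every branch value in $E$ of an iterate of $f$ is a branch value of an iterate of $F$. No $V_e$ contains a branch value of an iterate of $f$.
\item[(R4)] Each vertex $v$ has a \emph{marked point} $x_v\in Z\cap B(v,\epsilon)$ such that the following holds. Let $e=[u,v]$ be an edge, $\psi:V_e\to\R^3$ an embedding, and $\Sigma$ a surface missing $\psi(Z\cap V_e)$ with $g(\Sigma\cap\psi(V_e))<G$. Then a single component of $\psi(V_e)\setminus\Sigma$ contains the $\psi$-images of $x_u$, of $x_v$, and of all $f$-preimages of marked points in the links assigned to $e$.
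\end{enumerate}
\end{proposition}

The rest of this section is the proof.

\subsection{A periodic family of ladders}

Write $\mathcal L=\mathcal L_G$. Call two disjoint similar copies of $\mathcal L$ \emph{linked} if their linking pairing has rank $G$. Turn $\mathcal L$ through a right angle about $\ell$ and translate it by $1/2$ along $\ell$. The result is linked with $\mathcal L$, since the linking matrix is triangular with diagonal entries $\pm1$. So the similarities $\sigma$ for which $\sigma(\mathcal L)$ is linked with $\mathcal L$ form a non-empty, open, symmetric subset of the connected group of similarities, and therefore generate it. Thus any two copies of $\mathcal L$ are joined by a finite \emph{chain} of copies in which consecutive members are linked.

Join $\mathcal L$ by chains to its translates by the three unit coordinate vectors, and take all $\Z^3$-translates of the resulting finite family. Being linked is an open condition, so we may perturb the family periodically. First rotate each copy so that its plane is parallel to no non-zero integer vector. Then translate each copy generically. All the copies are now disjoint. We have one copy for each lattice point, and a chain for each lattice edge.

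Let $N$ and $N^+$ be the closed neighborhoods of $\mathcal L$ of radii $\rho$ and $2\rho$ in the maximum norm. Take $\rho$ so small that the corresponding copies of $N^+$ in the periodic family are disjoint. Let $H\subset\intr N$ be the $\rho/4$-neighborhood of $\mathcal L+(0,0,\rho/2)$. The handlebodies $H$ and $\iota(H)$ are disjoint, and each carries $H_1(N)$. Choose a winding map $\omega$ that is the identity on $H$. Then $\omega(N)$ is a ball with $H$ in its interior.

\subsection{The graph and the links}

For each piece, take two graphs parallel to its boundary, one just inside that carries the first homology of the piece, and one just outside that carries the first homology of its complement. Add to $\Gamma_0$ the outer graph and the $F$-image of the inner graph. Add also a small loop, near $\partial D$, around an arc of branch values of that piece. By general position these graphs miss $\Theta$. Any connected graph in $\intr D\setminus(\Omega\cup\Theta)$ that contains them satisfies (R1): the loop gives connectedness, and Alexander duality gives the rank.

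Conjugating the model by a similarity, we may assume that $D\subset\intr H$. Now enlarge $D$ to $\omega(N)$. Choose a connected graph $\Gamma\subset\intr H\setminus(\Omega\cup\Theta)$ that contains the graphs above and carries $H_1(H)$. Let $\epsilon$ be so small that the closure of $U=\bigcup_eV_e$ lies in $\intr H\setminus(\Omega\cup\Theta)$ and the balls $B(v,\epsilon)$ are disjoint.

Scale the periodic family by a very small factor, to be fixed below. Approximate each vertex $v$ by a lattice point, and each edge $e=[u,v]$ by a lattice path between the points chosen for $u$ and $v$. The links assigned to $e$ are the copies $\sigma(N)$ in the chains along this path. If the factor is small, the corresponding sets $\sigma(N^+)$ lie in $V_e$, and the link at $v$ lies in $B(v,\epsilon)$.

\subsection{Straightening the preimages of the links}

The sets $F^{-n}(U)$, $n\geq0$, are pairwise disjoint. All inverse branches $\psi$ of $F^n$ are defined on each $V_e$, and they are uniformly quasiconformal by (M2). We claim that, for a small scale factor, there is a quasiconformal homeomorphism $h$ with compact support in $\intr\Omega$ such that
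\begin{equation}\label{eq:sim}
h\circ\psi \text{ is a similarity on each link, for every branch $\psi$ of $F^{-n}$, $n\geq1$.}
\end{equation}

We use \eqref{eq:glue} three times. First, Lemma \ref{lem:straight}(i), applied to all branches on the balls $B(v,\epsilon)$, gives $h_1$ such that every $h_1\circ\psi$ is a similarity on $\overline B(v,\epsilon/2)$.

Second, choose disjoint thin cylinders about the edges, each missing the other edges, and apply Lemma \ref{lem:straight}(ii) to the maps $h_1\circ\psi$. We obtain $h_2$ and $\delta>0$ such that every $h_2\circ h_1\circ\psi$ is an $\eta$-similarity on each ball of radius $\delta$ centered on $\Gamma$. Here $\eta$ is a small constant depending only on $N$ and $N^+$. Now fix the scale factor so that each $\sigma(N^+)$ lies in such a ball.

Third, on that ball write $h_2\circ h_1\circ\psi=\sigma'\circ(\id+u)$, where $\sigma'$ is a similarity and $u$ is $\eta$-Lipschitz and vanishes at a point of the link. Let $\varrho$ be a fixed cut-off function, supported in $\intr N^+$ and equal to $1$ near $N$. If $\eta$ is small, then $\id+(\varrho\circ\sigma^{-1})u$ is $2$-bi-Lipschitz, and its inverse $\chi$ satisfies $h_2\circ h_1\circ\psi\circ\chi=\sigma'$ on the link. Gluing these corrections gives $h_3$. The map $h=h_3\circ h_2\circ h_1$ satisfies \eqref{eq:sim}.

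\subsection{The UQR map}

Put $f=F$ on $\Omega$, and $f=h^{-1}\circ\omega\circ\sigma^{-1}$ on each link $\sigma(N)$. Let $N_1,\dots,N_r$ be the pieces and links. Together they cover $D$ with degree $d=2r\geq3$.

Attach disjoint balls $Q_1,\dots,Q_{r-1}$ to the outside of $D$ along small discs free of branch values. The $i$-th disc has $d$ preimages. Join one on $\partial N_i$ to one on $\partial N_{i+1}$ by a $1$-handle, and map this handle onto $Q_i$ by a double covering branched along an arc. To each of the other $d-2$ preimages attach a small ball, and map it homeomorphically onto $Q_i$. We obtain a branched covering of degree $d$ from a single handlebody onto a ball. Choose a small ball outside each of these two sets, and map one to the other by a PL branched covering of degree $d$. Theorem \ref{thm:BE} fills in the remaining region. This gives a quasiregular extension $f_1:\Sph\to\Sph$ with $f_1^{-1}(D)=\bigcup N_i$.

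Next we make a conformal trap. Let $D^*$ be the closure of $\Sph\setminus D$. Take a small ball $Q\subset\intr D^*$ on which $f_1$ is injective, and a M\"obius map $M$ with $M(D^*)\subset\intr f_1(Q)\subset\intr D^*$. By the quasiconformal annulus theorem \cite{Su,TV}, there is a quasiconformal homeomorphism $\chi$ of $\Sph$ that is the identity on $\bigcup N_i$ and equals $(f_1|Q)^{-1}\circ M$ on $D^*$. Set $f=f_1\circ\chi$. Then $f=M$ on $D^*$, and (R2) holds.

The branch values of the links lie outside $H$. When the orbit of a branch value of $F$ leaves $\Omega$, it lies in $\Theta$, which misses $U$. In both cases the next iterate lies in $D^*$. All other branch values already lie in $D^*$. This proves (R3).

To see that $f$ is UQR, consider $\tilde f=h\circ f\circ h^{-1}$. It is a similarity near every point of a link that is mapped into $\intr H$. By \eqref{eq:sim}, a stretch of orbit that stays in $\Omega$ until it lands in a link also contributes a similarity. So an iterate of $\tilde f$ is almost everywhere conformal up to the last visit of the orbit to a link. What remains is at most one step from a link, one iterate of $h\circ F\circ h^{-1}$, one step into $D^*$, and an iterate of $M$. The dilatation is therefore bounded. Hence $\tilde f$ and $f$ are UQR.

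\subsection{Surfaces of small genus}

Let $\Phi$ consist of the similarities $\sigma$ and $\sigma\circ\iota$, where $\sigma(N)$ runs over the links. They map $H$ to disjoint subsets of $\intr H$. Let $X$ be their attractor. Since $h$ is the identity on the links, $f\circ\varphi=\id$ there for every $\varphi\in\Phi$. Thus $X\subset Z$. Choose $x_v\in X$ in the link at $v$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $\psi:\intr H\to\R^3$ be an embedding, and let $\Sigma$ be a surface missing $\psi(X)$ with $g(\Sigma\cap\psi(\intr H))<G$. Then $\psi(X)$ lies in one component of $\psi(\intr H)\setminus\Sigma$, and this component carries $H_1(\psi(\intr H))$.}
\smallskip

By compactness there is an $n$ such that $\Sigma$ misses $\psi\circ\varphi_1\circ\dots\circ\varphi_n(\intr H)$ for all $\varphi_i\in\Phi$. We use induction on $n$, the case $n=0$ being trivial.

Suppose that the claim holds for the maps $\psi\circ\varphi$, and let $U_\varphi$ be the components it provides. Fix an edge $e$. If $\varphi$ and $\varphi'$ belong to consecutive links along $e$, then $\rk(U_\varphi,U_{\varphi'})=G$. By Lemma \ref{lem:link}, applied in the cell $\psi(V_e)$, the two sets lie in the same component of $\psi(V_e)\setminus\Sigma$. Hence one component of $\psi(V_e)\setminus\Sigma$ contains $\psi(\varphi(X))$ for all $\varphi$ belonging to links assigned to $e$.

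For each edge $e=[u,v]$, join $\psi(x_u)$ to $\psi(x_v)$ in this component. We get a map $\Gamma\to\psi(\intr H)\setminus\Sigma$. It is homotopic to $\psi|\Gamma$ in $\psi(\intr H)$, because each $V_e$ is convex. As $\Gamma$ is connected and carries $H_1(H)$, the claim follows.

Finally, let $\psi$ and $\Sigma$ be as in (R4). The claim applies to $\psi\circ\varphi$ for each $\varphi$ belonging to a link assigned to $e$. The argument above for a single edge then gives (R4), since the points listed there lie in the sets $\varphi(X)$. This proves Proposition \ref{prop:real}. \qed

\section{Local genus and hyperbolic Julia sets}\label{sec:bounds}

Let $f$, $\Gamma$, $G$ and $Z$ be as in Proposition \ref{prop:real}. The complement of $Z$ is an attracting basin. If $Z$ is totally disconnected, then it is the boundary of this basin, so $Z=J(f)$ is a Cantor set.

\begin{lemma}\label{lem:upper}
Let $x\in Z$, let $N$ be a piece or link of genus $k$, and let $O$ be a cell with $N\subset O\subset D$. Suppose that for infinitely many $n$ there is a branch $\psi_n$ of $f^{-n}$ on $O$ with $x\in\psi_n(N)$. Then $g_x(Z)\leq k$.
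\end{lemma}

\begin{proof}
The maps $\psi_n$ are bounded and uniformly quasiconformal. So they form a normal family, and every limit is an embedding or a constant. A ball in $O\setminus f^{-1}(D)$ has pairwise disjoint images under the $\psi_n$, so every limit is constant. Thus the handlebodies $\psi_n(N)$ shrink to $x$. Their boundaries miss $Z$.
\end{proof}

For lower bounds we need some terminology. A \emph{wire of depth $n$} is a component of $f^{-n}(\Gamma)$. Its edges are the arcs $\psi(e)$, where $\psi$ is a branch of $f^{-n}$ on $V_e$, and the vertex $\psi(v)$ has the marked point $\psi(x_v)\in Z$. The \emph{thickening} of a union of edges is the union of the corresponding cells $\psi(V_e)$.

Let $\Sigma$ be a surface missing $Z$. A vertex is \emph{inside} or \emph{outside} according to the side of $\Sigma$ on which its marked point lies. An edge $\psi(e)$ is \emph{intact} if $g(\Sigma\cap\psi(V_e))<G$. By (R4), the ends of an intact edge are on the same side. If $g(\Sigma)<G$, then all edges are intact, so each wire is either inside or outside. Every wire has at least two marked points. Hence a given wire is not inside any sufficiently small surface.

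\begin{lemma}\label{lem:cut}
Let $\Lambda^\pm\subset f^{-n_\pm}(\Gamma)$ be unions of intact edges, with disjoint thickenings contained in a cell $O$. Suppose that the vertices of $\Lambda^-$ are all on one side of $\Sigma$ and those of $\Lambda^+$ are all on the other. Let $O_1,\dots,O_s\subset O$ be disjoint cells that miss both thickenings. Then
\[ g(\Sigma\cap O)\geq\rk(\Lambda^-,\Lambda^+)+\sum_l g(\Sigma\cap O_l). \]
\end{lemma}

\begin{proof}
By (R4), each $\Lambda^\pm$ is homotopic within its thickening to a map that misses $\Sigma$ and sends the vertices to their marked points. These homotopies preserve linking numbers. Apply Lemma \ref{lem:link}.
\end{proof}

The next lemma carries this information through preimages, even branched ones.

\begin{lemma}\label{lem:transfer}
Let $W^-$ and $W^+$ be wires with disjoint thickenings, contained in a cell $O\subset D$. Suppose that $g(\Sigma)<\min\{G,\rk(W^-,W^+)\}$. Let $\widetilde O$ be a component of $f^{-n}(O)$. If some component of $\widetilde O\cap f^{-n}(W^-)$ is inside $\Sigma$, then so is some component of $\widetilde O\cap f^{-n}(W^+)$.
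\end{lemma}

\begin{proof}
Let $\widetilde W^-$ be the given component, and put $\widetilde W^+=\widetilde O\cap f^{-n}(W^+)$. Linking with an integral cycle $b$ of $W^+$ is induced by a map $u:O\setminus W^+\to S^1$ that is constant outside a compact subset of $O$. Since $f^n:\widetilde O\to O$ is proper, $u\circ f^n$ extends by this constant to $\R^3\setminus\widetilde W^+$. By Alexander duality, there is a cycle $\tilde b$ in $\widetilde W^+$ with
\[ \lk(a,\tilde b)=\lk(f^n_*a,b) \]
for all cycles $a$ in $\widetilde W^-$. The finite covering $\widetilde W^-\to W^-$ is surjective on rational homology. Therefore $\rk(\widetilde W^-,\widetilde W^+)\geq\rk(W^-,W^+)$. By Lemma \ref{lem:cut}, $\widetilde W^+$ cannot be entirely outside.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $Z$ is totally disconnected. Let $x\in Z$ and $k\leq G$. If $f^n(x)$ lies in a piece or link of genus at least $k$ for all $n\geq n_0$, then $g_x(Z)\geq k$.
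\end{lemma}

\begin{proof}
Let $D_n$ be the component of $f^{-n}(\intr D)$ containing $x$. The closures of these sets are nested continua whose intersection lies in $Z$, so they shrink to $x$. Let $\Sigma$ be a surface of genus less than $k$ that misses $Z$ and encloses $x$. For large $n$, some wire of depth $n$ in $D_n$ is inside.

This statement descends from $n+1$ to $n$ whenever $n\geq n_0$. If $f^n(x)$ lies in a piece, use (R1) and Lemma \ref{lem:transfer} with $O=\intr D$ and $W^+=\Gamma$. If it lies in a link, use (R4). So one of the finitely many wires of depth $n_0$ is inside, and $\Sigma$ cannot be arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Finiteness is necessary by \cite[Theorem 1.2]{FSV}. For $S=\{0\}$, take a hyperbolic map whose Julia set is the ternary Cantor set \cite{FV1}.

Let $S$ be finite with $G=\max S\geq1$. Choose disjoint handlebodies $N_k\subset\intr E$ of genus $k$, one for each $k\in S$, and define $F$ on them by Lemma \ref{lem:double}(i). Every iterate of $F$ is locally a similarity followed by $F$, and there are no branch values in $E$. So $F$ is a model. Let $f$ be given by Proposition \ref{prop:real} with $\Gamma_0=\emptyset$.

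All inverse branches of all iterates exist on $\intr E$ and on each $V_e$. For $x\in Z$, let $k(x)\in S$ be the least genus of a piece or link that the orbit of $x$ visits infinitely often. Lemma \ref{lem:upper} gives $g_x(Z)\leq k(x)$. Hence $Z=J(f)$ is a Cantor set, and Lemma \ref{lem:lower} gives $g_x(Z)=k(x)$. Each $N_k$ contains a fixed point, so $\G(Z)=S$.

The components of the sets $f^{-n}(D)$ are handlebodies of genus at most $G$, so $g(Z)=G$. Finally, $f^2$ maps the branch set outside $D$, so $f$ is hyperbolic.
\end{proof}

\section{Repellers of large genus and bounded dilatation}\label{sec:rep}

From now on $S$ is infinite. Let $m=\min S$, and fix $\mu\in S$ with $\mu>2m$.

\subsection{A power map}

Let $\Pi$ be the quotient of $\C$ by the group generated by $z\mapsto-z$, $z\mapsto z+2\sqrt2$ and $z\mapsto z+2i$. It is a sphere, the double of a rectangle. It has a top face, a bottom face, an equator and four corners. Multiplication by $i\sqrt2$ induces a double branched covering $L:\Pi\to\Pi$ that maps the equator into itself and corners to corners. Its branch values are the adjacent corners $p=i$ and $p'=\sqrt2+i$. Neither is the image of a corner.

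Fix a bi-Lipschitz homeomorphism $\zeta:\Pi\to S^2$, and write $(s,t)$ for the point $e^t\zeta(s)\in\R^3$. Thus $\{t\leq a\}$ denotes a round ball, origin included. In this section, PL refers to the coordinates $(s,t)$. These coordinates are quasiconformal for the flat product metric on $\Pi\times\R$. In that metric, the power map
\[ P(s,t)=(L(s),\sqrt2\,t) \]
is locally a similarity away from finitely many lines. So $P$ is UQR. The \emph{rays} are the four lines $\{a\}\times\R$, where $a$ is a corner.

\subsection{Fingers, and the choice of $G$}\label{sec:template}

A \emph{finger} on a handlebody, relative to a line, is a ball that meets the line in one unknotted arc and is attached to the handlebody along a disc missing the line. In a double covering branched along the line, a finger lifts to a single $1$-handle. A $1$-handle that misses the branch values lifts to two $1$-handles.

Let $A$ be the ball $\{t\leq-1/2\}$ with $m$ handles attached, where the handles lie in $\{t<0\}$ over the open top face. For each corner $a$, choose a small box $V^a\subset\{-1<t<0\}$ about $(a,-1/2)$, the product of a disc and an interval. The boxes are to miss each other and the handles. For $0\leq b\leq2\mu$, choose a PL homeomorphism $\chi^{a,b}$, supported in $\intr V^a$, such that $(\chi^{a,b})^{-1}(A)$ is $A$ with $b$ fingers attached, relative to the ray through $V^a$.

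Let $\Theta_0$ be the union of the rays and their images under all the $\chi^{a,b}$. It meets $\partial A$ in a finite set. Choose a triangulation of $\partial A$ whose $1$-skeleton $\Lambda$ misses $\Theta_0$, with at most one point of $\Theta_0$ in each triangle. If $\Lambda$ has $\nu_0$ edges, put $\nu=3\nu_0+2$. Since $S$ is infinite, we can fix
\begin{equation}\label{eq:G}
G\in S\qquad\text{with}\qquad G\geq\max\{2\mu,(\nu+1)^{\nu+1}\}.
\end{equation}
For $n\geq0$, put $k_n=n$ if $n\in S$ and $n>G$, and put $k_n=\mu$ otherwise.

\subsection{The maps $T_n$}

Fix $n\geq0$ and write $k=k_n$. Define $d\geq1$ by $2^{d-1}\mu\leq k<2^d\mu$. Then
\begin{equation}\label{eq:count}
2^{d-1}\leq n+1,\qquad k\leq(n+1)G,\qquad k<2^dG.
\end{equation}
Put $\gamma_0=m$, $\gamma_1=\mu$, and $\gamma_j=\lfloor2^{j-d}k\rfloor$ for $2\leq j\leq d$. Then $\gamma_d=k$, and the digits $b_j=\gamma_{j+1}-2\gamma_j$ lie in $[0,2\mu]$. Define $\tau$, $t_0$ and $t_1$ by
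\[ \sqrt2\,\tau=\tau+n+3,\qquad t_0=2^{-(d-1)/2}(\tau+\tfrac12),\qquad t_1=(t_0+\tfrac13)/\sqrt2. \]
By \eqref{eq:count} we have $t_0>2$, and hence $t_1<t_0-\frac13$.

Translate the objects of \S\ref{sec:template} by $\sqrt2\,\tau$ in the $t$-direction. We keep their names, but write $A^0$ for the translate of $A$. For $0\leq j<d$, let $a_j=L^j(p)$, and let $V_j$ be the component of $P^{-j}(V^{a_j})$ on the ray over $p$. The map $P^j:V_j\to V^{a_j}$ is a homeomorphism, and $V_j$ meets no other ray. The box $V_j$ lies in the slab
\[ \{\tau+n+2<2^{j/2}t<\tau+n+3\}. \]
These slabs are disjoint, and by \eqref{eq:count} they lie above the level $t_0+\frac13$. Let $\chi$ be the lift of $\chi^{a_j,b_j}$ on each $V_j$, and the identity elsewhere.

We define a double branched covering
\[ T=T_n:\{t\leq\tau\}\to\{t\leq\sqrt2\,\tau\}. \]
On $\{t_1\leq t\leq\tau\}$ put $T=\chi\circ P$. On the \emph{core} $\{t\leq t_1\}$, let $T$ be a quasiregular double covering of $\{t\leq t_0+\frac13\}$ with the following properties. It equals $P$ on the boundary. It is branched over the unknotted arc
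\[ \bigl(\{p,p'\}\times[t_0,t_0+\tfrac13]\bigr)\cup\bigl([p,p']\times\{t_0\}\bigr). \]
It has two inverse branches on $\{t\leq t_0-\frac13\}$, and these are Euclidean similarities. The last property can be arranged by the annulus theorem. After rescaling domain and target to the unit ball, none of these requirements depends on $n$. We use the same core map for all $n$, up to scaling.

\begin{lemma}\label{lem:T}
The maps $T=T_n$ have the following properties.
\begin{enumerate}[(i)]
\item The dilatation of $T^j$ is bounded independently of $j$ and $n$.
\item The orbit of every branch value reaches $\{t>\tau\}$. It does so at a point of $\Theta_0$, or at a point of the equator at level $\tau+\frac12$.
\item $T^{-1}(A^0)$ is a handlebody of genus $\mu$.
\item For $j\geq d$, each component $A'$ of $T^{-j}(A^0)$ is a handlebody of genus $k$, and $T^j:A'\to A^0$ has degree $2^d$. For $1\leq i\leq n+1$, the preimage in $A'$ of the sphere $\{t=\tau+i\}$ is connected. The diameters of these components tend to $0$ as $j\to\infty$.
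\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq i\leq j$, the boxes $P^i(V_j)$ and $V_{j-i}$ are components of $P^{-(j-i)}(\bigcup_aV^a)$ on different rays. So they are disjoint. Hence $T^j=P^j$ on $V_j$, and an orbit meets $\bigcup V_j$ at most once. A point of the core at which $T$ is not a similarity is mapped out of the core and never returns. So each iterate is locally composed of a similarity, at most one core map, at most one application of $\chi$, and at most two iterates of $P$. There are only finitely many maps $\chi^{a,b}$, and (i) follows.

The branch values form the image under $\chi$ of the arc
\[ \bigl(\{p,p'\}\times[t_0,\sqrt2\,\tau]\bigr)\cup\bigl([p,p']\times\{t_0\}\bigr). \]
Those in $V_j$ are mapped into $\Theta_0$ by $T^j=P^j$. The other points of the two rays stay on rays. The horizontal edge stays on the equator, avoids the slabs, and reaches the level $\tau+\frac12$ after $d-1$ steps. This proves (ii).

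Put $A^j=T^{-j}(A^0)$. We show by induction, for $j\leq d$, that $A^j$ is the ball $\{t\leq2^{-j/2}(\sqrt2\,\tau-\frac12)\}$ with $\gamma_j$ handles attached, none of which meets a ray. If $j<d$, then $A^j$ contains the image of the core, so $A^{j+1}=P^{-1}(\chi^{-1}(A^j))$. The set $\chi^{-1}(A^j)$ is $A^j$ with $b_j$ fingers across the ray over $p$. Its preimage therefore has $2\gamma_j+b_j=\gamma_{j+1}$ handles. These miss the rays, because corners map to corners other than $p$. This proves (iii), and shows that $A^d$ has genus $k$.

The preimage of $\{t=\tau+i\}$ under $T^{d-1}$ is a round sphere above the level $t_0$. It meets the branch values, so its preimage under $T$ is connected. Finally, $A^d$ lies in the open ball $\{t<t_0\}$. On this ball $T$ has two inverse branches. They map it into the core, on which they are contracting similarities. The components of $A^j$, $j\geq d$, are the images of $A^d$ under compositions of these branches. This gives (iv).
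\end{proof}

\section{A model containing all the repellers}\label{sec:model}

\subsection{The pieces}

Fix a cube $E$ centered at $0$ and a ball $D$ with $E\subset\intr D$. In $\intr E$ choose three disjoint sets:
\begin{itemize}
\item a handlebody $N_m$ of genus $m$, consisting of a small cube centered at $0$, of $m$ handles that miss $\ell$, and of $G-2m$ fingers across $\ell$;
\item a cube $B$ centered on $\ell$;
\item a cube $E'\subset\{x_3>0\}$.
\end{itemize}
In $\intr E'$ place disjoint handlebodies $N_k$ of genus $k$, for all $k\in S$ with $m<k\leq G$. Define $F$ on these and on $N_m$ by Lemma \ref{lem:double}(i). For $N_m$, let the two inverse branches on $E$ be a homothety $x\mapsto\lambda x$ and a similarity onto a cube $E''\subset\{x_3>0\}$. One more piece, $N_*$, will be placed in $B$.

Take a winding map $\omega$ that is the identity on $E'\cup E''$. Let $q=\omega\circ\sigma$, where the similarity $\sigma$ is chosen so that $q^{-1}(E)\subset\intr B$. Let $c=q^{-1}(0)$, and let $\kappa$ be the homothety with center $c$ and ratio $\lambda$. Then $q\circ\kappa=\lambda q$. For $i\geq0$ put
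\[ E_i=q^{-1}(\lambda^iE),\qquad B_i=q^{-1}(\lambda^iB),\qquad C_i=q^{-1}(\lambda^iN_m). \]
The sets $E_i$ and $B_i$ are balls, and $C_i$ is a handlebody of genus $G$. We have $E_{i+1}\subset\intr C_i$ and $B_i\subset\intr E_i\setminus C_i$.

The \emph{stations} are the balls $B_i$ and the components of the sets $q^{-1}(\lambda^i(E'\cup E''))$. They are pairwise disjoint, and there are finitely many modulo $\kappa$. The map $q$ is a similarity on every station other than the $B_i$.

Fix $y_0\in\partial E_0$ and put $y_i=\kappa^i(y_0)$. Choose connected graphs $\Xi^\pm$ that miss the stations and satisfy
\[ y_0\in\Xi^+\subset(\intr E_0\setminus C_0)\cup\{y_0\},\qquad y_1\in\Xi^-\subset(\intr C_0\setminus E_1)\cup\{y_1\} \]
and
\begin{equation}\label{eq:Xi}
\rk(\Xi^-,\Xi^+)=G.
\end{equation}
To do so, push a graph carrying $H_1(\partial C_0)$ to both sides of $\partial C_0$, and add two arcs.

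\subsection{Inserting the repellers}

Identify $\partial B$, $\partial B_0$ and $\partial E_0$ with $\Pi$ by PL homeomorphisms, so that $q:\partial B_0\to\partial B$ becomes $L$ and $y_0$ lies in the open top face. Transport these identifications by $\kappa$. Extend them to PL product structures on three closed shells:
\begin{itemize}
\item the \emph{outer} shell $B\setminus\intr E_0\cong\Pi\times[0,2]$;
\item the \emph{middle} shell $E_0\setminus\intr E_1\cong\Pi\times[0,1]$, with $\Xi^\pm$ and the stations in this shell lying over the open top face;
\item the \emph{inner} shell $E_0\setminus\intr B_0\cong\Pi\times[0,1]$, with $E_1$ and the stations other than $B_0$ lying over the open top face.
\end{itemize}
Such structures exist. The sets listed do not disconnect the shell, so the two closed bottom faces can be joined by a $1$-handle that avoids them. The rest of the shell is bounded by a PL sphere, and is therefore a ball. Extend the boundary identifications over the side of the handle, and then over the two balls.

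Given $n$, the region $B\setminus\intr B_n$ is the union of the outer shell, the images of the middle shell under $\kappa^0,\dots,\kappa^{n-1}$, and the image of the inner shell under $\kappa^n$. The total height is $n+3$. Stacking the product structures gives a homeomorphism
\[ \theta_n:B\to\{t\leq\sqrt2\,\tau\} \]
with
\[ \theta_n(B_n)=\{t\leq\tau\},\qquad \theta_n(\partial E_i)=\{t=\tau+n+1-i\}\quad(0\leq i\leq n). \]
On $B_n$ we use $e^\tau\,\theta\circ\kappa^{-n}$. Here $\theta:B_0\to\{t\leq0\}$ is a fixed bi-Lipschitz extension of the boundary identification, PL where $t\geq-1$. Only finitely many maps are involved, so the $\theta_n$ are uniformly quasiconformal. Put
\[ N_*=\theta_n^{-1}(A^0),\qquad F_n=\theta_n^{-1}\circ T_n\circ\theta_n:B_n\to B. \]
The handlebody $N_*$ has genus $m$, contains $E_0$ in its interior, and does not depend on $n$. We regard $\Lambda$ as a graph on $\partial N_*$. We have $F_n=\lambda^{-n}q$ on $\partial B_n$. The first digit $b_0=\mu-2m$ does not depend on $n$, so
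\begin{equation}\label{eq:periodic}
F_n^{-1}(N_*)=\kappa^n(F_0^{-1}(N_*)),\qquad F_n\circ\kappa^n=F_0\ \text{ on }B_0\setminus F_0^{-1}(N_*).
\end{equation}

By Lemma \ref{lem:T}(ii), no branch value of an iterate of $F_n$ lies in a slightly enlarged station other than $B_n$. We may take the enlargements disjoint and $\kappa$-equivariant. Their preimages under the iterates of $F_n$ are then pairwise disjoint. Apply Lemma \ref{lem:straight}(i) and \eqref{eq:glue} to all the inverse branches. This gives uniformly quasiconformal maps $h_n$ supported in $F_n^{-1}(E_0)$. Replace $\theta_n$ by $\theta_n\circ h_n^{-1}$. Everything said above remains true, and in addition
\begin{equation}\label{eq:station}
\text{every branch of $F_n^{-j}$ is a similarity on every station other than $B_n$.}
\end{equation}

Extend $q|E_0$ to a double branched covering $N_*\to D$ by Lemma \ref{lem:double}(ii). Define $F$ on $N_*$ to be this extension outside $\bigcup B_n$, and to be $\lambda^nF_n$ on $B_n$. Since $F(x)=x/\lambda$ on $\lambda E$, we have
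\[ F^{n+1}=F_n\quad\text{on }B_n. \]

\begin{lemma}\label{lem:model}
$F$ is a model with pieces $N_*$ and $N_k$, where $k\in S$ and $k\leq G$. No branch value of an iterate lies in $E'\cup E''$. The only branch point whose orbit stays in $\Omega$ is $c$.
\end{lemma}

\begin{proof}
The maps $F_n$ have uniformly bounded dilatation, and the spheres $\partial B_n$ and the point $c$ are removable. So (M1) holds. For the rest we use the following observation.

\smallskip
$(*)$ \emph{A point of $E_i\setminus E_{i+1}$ that lies in no station is mapped by $F^{i+1}=q\circ\kappa^{-i}$ into $E\setminus(\lambda E\cup B\cup E'\cup E'')$. A point of this last set, or of $B\setminus E_0$, either lies outside $\Omega$ or is mapped by $F$ outside $E$.}
\smallskip

For (M2), consider a finite orbit. Discarding its last step, we may assume that it lies in $E$. Steps from the $N_k$, and from stations other than the $B_n$, are similarities. The steps following a visit to $B_n$ group into a run $F_n^j$, which ends on landing in $B\setminus B_n$. A run that ends in a station is a similarity, by \eqref{eq:station}. A run cut short by the end of the orbit has the form $\lambda^iF_n^j$. Once the orbit is in $B$ outside all stations, $(*)$ leaves at most two more steps that are not similarities. So at most one run contributes to the dilatation, and (M2) follows from Lemma \ref{lem:T}(i).

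The branch values of $F$ are of three kinds. The first are finitely many arcs outside $\intr E$. The second are the points of $\ell\cap E$ outside the cubes $\lambda^nB$. Apart from $0$, these move along $\ell$ into the set described in $(*)$. The third are the points $\lambda^nv$, where $v$ is a branch value of $F_n$. By Lemma \ref{lem:T}(ii), their orbits stay in $\lambda E\cup B_n$ until they land in $B\setminus B_n$. They land on a fixed graph in the outer shell, or on a $\kappa$-translate of one of two fixed graphs in $E_0\setminus\intr E_1$ that miss the stations. By $(*)$, all these orbits leave $\Omega$ through a single finite graph $\Theta$, without meeting $E'\cup E''$. This proves (M3) and the remaining statements.
\end{proof}

\subsection{The graph}\label{sec:graph}

We specify the following graphs.
\begin{itemize}
\item $Y_0\subset\partial E_0$ is a connected graph through $y_0$ that misses the corners and carries the fundamental group of the four-punctured sphere. Put $Y_i=\kappa^i(Y_0)$ and $\Xi_i^\pm=\kappa^i(\Xi^\pm)$.
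\item $\Lambda^-$ and $\Lambda^+$ are push-offs of $\Lambda$ to the inside and outside of $N_*$, through a product region that misses $\Theta_0$. Put $\Lambda_n^+=F_n^{-1}(\Lambda^+)$. By \eqref{eq:periodic}, $\Lambda^+_n=\kappa^n(\Lambda_0^+)$.
\item $\alpha^-$ is an arc from a vertex of $\Lambda^-$ to $y_0$, running in $\intr N_*\setminus(E_0\cup\Lambda^-)$.
\item $\alpha_0^+$ is an arc from a vertex of $\Lambda_0^+$ to $y_0$, running in $\intr E_0$ and avoiding $\Lambda_0^+$, $C_0$, $F_0^{-1}(N_*)$ and the stations other than $B_0$. Put $\alpha_n^+=\kappa^n(\alpha_0^+)$.
\end{itemize}
By $(*)$ and \eqref{eq:periodic}, each of these graphs is mapped into $\intr D\setminus\Omega$ by an iterate of $F$, and the image does not depend on the index $i$ or $n$. So the union $\Gamma_0$ of the images is a finite graph. After a small $\kappa$-equivariant perturbation, it misses $\Theta$. We can keep $Y_0$ in $\partial E_0$, since $\Theta\cap\partial E$ is finite.

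For each $n$ we define $\nu+1$ cells in $\intr N_*\setminus F_n^{-1}(N_*)$, called \emph{zones}. Let $\Delta$ be a closed disc in the open top face such that $\Xi^\pm$ lie over its interior. The \emph{column} is a thin open regular neighborhood of
\[ \theta_n^{-1}\bigl(\Delta\times[\tau+1,\tau+n+1]\bigr). \]
It contains $y_0,\dots,y_n$, and $\Xi_i^\pm$ for $i<n$. The other zones are thin open regular neighborhoods of $\nu$ \emph{arcs}. These are the $\nu_0$ arcs of $\Lambda^-$ and the $2\nu_0$ arcs of $\Lambda_n^+$ that correspond to edges of $\Lambda$, together with $\alpha^-$ and $\alpha_n^+$.

Any two of the underlying sets meet in at most one point. So we can choose the zones such that the intersection of any two is connected or empty, and such that they contain no branch value of an iterate of $F_n$. Up to $\kappa$, only finitely many local configurations occur, and we make the same choices in each.

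Apply Proposition \ref{prop:real} to $F$, $\Gamma_0$ and $G$. Subdivide $\Gamma$ so that all the graphs and arcs above are unions of edges of wires, and the $y_i$ are vertices. Take $\epsilon$ so small that each arc has its thickening in its zone, and that the $\Xi_i^\pm$, $i<n$, have their thickenings in the column. By equivariance, one $\epsilon$ serves for all $n$. This defines the UQR map $f$ and the set $Z$.

\section{Proving that the local genera form the set $S$}\label{sec:final}

We first note a consequence of the choice of $\Lambda$. Let $A'$ be a component of $F_n^{-j}(N_*)$, where $j=1$ or $j\geq d$. The map $F_n^j:\partial A'\to\partial N_*$ has at most one branch value in each triangle. So the preimage of $\Lambda$ cuts $\partial A'$ into discs; it is connected and carries $H_1(\partial A')$. The lifts $\widetilde\Lambda^\pm$ of $\Lambda^\pm$ along $\partial A'$ are its push-offs. They carry the first homology of $A'$ and of its complement, so
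\begin{equation}\label{eq:neck}
\rk(\widetilde\Lambda^-,\widetilde\Lambda^+)=g(\partial A').
\end{equation}

\subsection{The repellers}

Let $K_n=\bigcap_jF_n^{-j}(N_*)$, a non-empty subset of $Z$. The following is the main estimate. A surface of genus less than $k_n$ may cut many edges, and we must show that doing so never saves genus.

\begin{proposition}\label{prop:K}
For every $x\in K_n$ we have $g_x(Z)=k_n$.
\end{proposition}

\begin{proof}
Write $k=k_n$. The upper bound is given by Lemma \ref{lem:T}(iv). For the lower bound, let $\Sigma$ be a surface missing $Z$ with $g(\Sigma)<k$.

A \emph{block} is a set $A'\setminus F_n^{-j-1}(N_*)$, where $j\geq d$ and $A'$ is a component of $F_n^{-j}(N_*)$. By Lemma \ref{lem:T}(iv), it contains $2^d$ disjoint homeomorphic lifts of each zone. The preimage $\widetilde Y_i$ of $Y_i$ in the block is connected for $0\leq i\leq n$, since $Y_i$ carries the fundamental group of $\partial E_i$ minus the branch values. Call a lifted zone $O$ \emph{good} if $g(\Sigma\cap O)<G$, and \emph{bad} otherwise.

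\smallskip
\emph{Step 1: each block has a side.} In a good column, the lifts of all the $\Xi_i^\pm$ have intact edges. By \eqref{eq:Xi} and Lemma \ref{lem:cut}, the lifts of $y_0,\dots,y_n$ in this column are all on the same side of $\Sigma$.

The $n+1$ graphs $\widetilde Y_i$ have disjoint thickenings, because these lie in different sets $F^{-r}(U)$. As $g(\Sigma)<(n+1)G$, some $\widetilde Y_i$ has only intact edges. All its vertices are then on one side. It contains the lift of $y_i$ in every column of the block. Hence all good columns of the block are on the same side. There is at least one good column, because $g(\Sigma)<2^dG$. We call this common side the side of the block.

\smallskip
\emph{Step 2: adjacent blocks have the same side.} Consider the two blocks on either side of $\partial A'$, where $A'$ is a component of $F_n^{-j}(N_*)$ and $j>d$. Suppose that their sides differ. The graphs $\widetilde\Lambda^\pm$ along $\partial A'$ are unions of lifted arcs of these blocks, and their linking pairing has rank $k$ by \eqref{eq:neck}.

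Form the intersection graph of the lifted zones in the two blocks. Since zones have connected intersections, a lifted zone meets at most one lift of each other zone. So all degrees in this graph are at most $\nu$. Choose a maximal disjoint family $O_1,\dots,O_s$ of bad zones. Every bad zone meets one of them.

Delete from $\widetilde\Lambda^\pm$ every arc whose zone is within graph distance $\nu+1$ of some $O_l$. At most $s(\nu+1)^{\nu+1}$ arcs are deleted. Each deletion lowers the rank of the linking pairing by at most one.

A remaining arc is joined to a lift of $y_0$ or $y_n$ by a path of at most $\nu$ lifted arcs, itself included, obtained by lifting a path in $\Lambda^-\cup\alpha^-$ or in $\Lambda_n^+\cup\alpha_n^+$. The zones of these arcs, and the column in which the path ends, are all good; otherwise the arc would have been deleted. So a remaining arc has intact edges, and its vertices are on the side of its block. Its zone also misses every $O_l$. Lemma \ref{lem:cut} and \eqref{eq:G} give
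\[ g(\Sigma)\geq k-s(\nu+1)^{\nu+1}+sG\geq k, \]
a contradiction.

\smallskip
Now suppose that $\Sigma$ encloses $x$. For large $j$, the component of $F_n^{-j}(N_*)$ containing $x$ is enclosed by $\Sigma$, so its block is inside. By Step 2, the unique block with $j=d$ is inside too. By Step 1, one of its $n+1$ graphs $\widetilde Y_i$ has all its vertices inside. So $\Sigma$ cannot be arbitrarily small.
\end{proof}

\subsection{The remaining points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finite sets were treated in Section \ref{sec:bounds}. Let $S$ be infinite and let $f$ be the map of \S\ref{sec:graph}. We compute $g_x(Z)$ for every $x\in Z$. The upper bounds below are finite and do not use the lower bounds. They show that $Z$ is totally disconnected, so that $Z=J(f)$ is a Cantor set and Lemma \ref{lem:lower} applies.

By Lemma \ref{lem:model} and (R3), $f$ is a local homeomorphism at every point of $Z\setminus\{c\}$. So it preserves the local genus there. Let $W_i$ be the wire containing $Y_i$. It contains $\Xi_i^+$ and $\Lambda_i^+$, while $W_{i+1}\supset\Xi_i^-$ and $W_0\supset\Lambda^-$. The double cover $W_n'=F_n^{-1}(W_0)$ is a single wire, because $F_n^{-1}(\Lambda^-)$ is connected. These wires lie in $\intr B$. By \eqref{eq:Xi} and \eqref{eq:neck},
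\begin{equation}\label{eq:ranks}
\rk(W_{i+1},W_i)\geq G,\qquad \rk(W_n',W_n)\geq\mu,
\end{equation}
and in each pair the thickenings are disjoint. Let $\mathcal E$ be the union of $E'$, $E''$ and the links.

\smallskip
\emph{Case 1: the orbit of $x$ lands on $0$.} It suffices to consider $x=0$ and $x=c$. The handlebodies $\lambda^iN_m$ and Lemma \ref{lem:lower} give $g_0(Z)=m$. The handlebodies $C_i$ give $g_c(Z)\leq G$. Let $\Sigma$ be a surface of genus less than $G$ that misses $Z$ and encloses $c$. The thickening of $W_{i+1}$ lies in $C_i$, so $W_i$ is inside for large $i$. By \eqref{eq:ranks} and Lemma \ref{lem:cut}, $W_0$ is inside. Hence $\Sigma$ is not small, and $g_c(Z)=G$.

\smallskip
\emph{Case 2: the orbit visits $\mathcal E$ infinitely often.} Let $k\in S$ be the least genus of a piece or link that is visited infinitely often. Lemma \ref{lem:lower} gives $g_x(Z)\geq k$. If $k>m$, then this piece or link lies in $\intr E'$ or in some $V_e$. All inverse branches exist there, so Lemma \ref{lem:upper} gives equality.

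If $k=m$, there are infinitely many $j$ with $f^{j-1}(x)\in\mathcal E$ and $f^j(x)\in N_m\cup N_*$. For these $j$, the cell $\intr E$ pulls back homeomorphically by one step into $E'$, $E''$ or a link. It then pulls back homeomorphically along the rest of the orbit. So Lemma \ref{lem:upper} again gives $g_x(Z)=k$.

\smallskip
In the remaining cases we may replace $x$ by an iterate, and assume that its orbit misses $\mathcal E\cup\{0\}$. The orbit then lies in $\lambda E\cup N_*$, so each of its points lies in $\lambda^nN_*$ for some $n\geq0$. Thus it visits $N_*$ infinitely often. Each such visit is to some $B_n$, and the next one is obtained by applying $F_n$. Let $n_0,n_1,\dots$ be the successive indices. We may assume that $x\in B_{n_0}$.

\smallskip
\emph{Case 3: the indices are eventually equal to $n$.} Then an iterate of $x$ lies in $K_n$, and $g_x(Z)=k_n$ by Proposition \ref{prop:K}.

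\smallskip
\emph{Case 4: the indices change infinitely often.} We show that $g_x(Z)=\mu$. Let $j$ be the time of a visit at which the index has just changed, say to $n$. By \eqref{eq:station} and induction, there is a branch $\psi$ of $f^{-j}$ on $B_n$ that is a similarity and sends $f^j(x)$ to $x$. The set $\psi(F_n^{-1}(N_*))$ is a handlebody of genus $\mu$ about $x$ whose boundary misses $Z$. It contains the ball $\psi'(B_{n'})$ that arises at the next change. By \eqref{eq:periodic}, the volumes of these mutually similar balls decrease geometrically. So $g_x(Z)\leq\mu$.

Let $\Sigma$ be a surface of genus less than $\mu$ that misses $Z$ and encloses $x$. For each time $j$ of a visit to $N_*$, let $O_j$ be the component of $f^{-j}(\intr B)$ containing $x$. As in Lemma \ref{lem:lower}, for large $j$ some component of $O_j\cap f^{-j}(W_0)$ is inside.

This statement descends to the previous visit. Indeed, let $f^j(x)\in B_n$ and $j'=j+n+1$. Then $O_{j'}\subset O_j$ and $f^j(O_{j'})=\intr B_n$. So a component of $O_{j'}\cap f^{-j'}(W_0)$ is a component of $O_j\cap f^{-j}(W_n')$. Now apply Lemma \ref{lem:transfer}, with $O=\intr B$, along the sequence
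\[ W_n',\ W_n,\ W_{n-1},\ \dots,\ W_0, \]
using \eqref{eq:ranks}. Descending to $j=0$, we find that $W_0$ is inside. So $\Sigma$ is not small, and $g_x(Z)=\mu$.

\smallskip
In all cases $g_x(Z)\in S$. Conversely, $m$ is attained at $0$. Each $k\in S$ with $m<k\leq G$ is attained at a fixed point in $N_k$. Each $k\in S$ with $k>G$ is attained on $K_k$. Therefore $\G(J(f))=S$. The genus is at least every local genus, so $g(J(f))=\infty=\sup S$.
\end{proof}

\appendix

\section{A quasiconformal straightening}\label{app}

We prove Lemma \ref{lem:straight} by reducing a compact family of maps to finitely many smooth ones, in the manner of Tukia and V\"ais\"al\"a \cite{TV}. We use two known results. The first is a consequence of Sullivan's deformation theorem in its quantitative form.

\begin{theorem}[{\cite{Su}, \cite[Section 3]{TV}}]\label{thm:Sul}
Let $U\subset\R^3$ be open and $C\subset U$ compact. There is $\delta>0$ such that every $K$-quasiconformal embedding $\xi:U\to\R^3$ with $|\xi-\id|<\delta$ agrees on $C$ with a $K'$-quasiconformal homeomorphism of $\R^3$. Here $\delta$ depends only on $U$ and $C$, and $K'$ only on $U$, $C$ and $K$.
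\end{theorem}

The second is the smoothing theorem in dimension three \cite{Mo,Mu}. An embedding of an open subset of $\R^3$ can be approximated, uniformly on compact sets, by smooth embeddings. If it is already a smooth embedding near a compact set, the approximations can be taken to agree with it near that set.

\begin{proof}[Proof of Lemma \ref{lem:straight}]
In both parts we may follow $\psi$ by a similarity, and so prescribe its values at two points. The normalized embeddings form a compact family. It is therefore enough to find constants that work for all $\psi$ near a given member $\psi_0$ of the family.

(i) Choose balls $Q'$ and $Q''$ such that each of $Q,Q',Q'',Q^+$ lies in the interior of the next. Let $\psi_1$ be a smooth embedding close to $\psi_0$. For $\psi$ close to $\psi_0$, define $\xi=\psi^{-1}\circ\psi_1$ near $Q'$, and $\xi=\id$ near $\partial Q''$. This is an embedding close to the identity, and its dilatation is bounded in terms of $K$ and $\psi_1$. Theorem \ref{thm:Sul} gives $\chi_1$, supported in $Q''$ and of bounded dilatation, with $\psi\circ\chi_1=\psi_1$ on $Q'$. By the smooth disc theorem, there is a diffeomorphism $\chi_2$ supported in $Q'$ such that $\psi_1\circ\chi_2$ is a similarity on $Q$. Take $\chi=\chi_1\circ\chi_2$.

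(ii) Assume that $e$ lies in the $x_1$-axis. Let $Q_i'\subset\intr Q_i$ be concentric balls whose interiors still contain the end discs of $R$. Fix thin neighborhoods $U_1$ of $e$ and $U_2$ of $\partial R$ such that $\overline{U_1}\cap\overline{U_2}$ and $\overline{U_1}\setminus R$ lie in the interior of $Q_1'\cup Q_2'$. Let $\psi_1$ be a smooth embedding that is close to $\psi_0$ and equal to it near $Q_1'\cup Q_2'$.

We first make $D\psi_1$ conformal along $e$. At $(x_1,0,0)\in e$, write $D\psi_1$ as a rotation times an upper triangular matrix $M$ with positive diagonal. Put $a(x_1)=\log(M_{11}M^{-1})$. This matrix depends smoothly on $x_1$, its first column is zero, and it vanishes near $e\cap(Q_1'\cup Q_2')$. Consider the vector field
\[ x\mapsto\varrho(x_2,x_3)\,a(x_1)x, \]
where $\varrho$ is a cut-off function equal to $1$ near $0$. Its time-one map fixes $e$ pointwise and has derivative $M_{11}M^{-1}$ there. If $\varrho$ has small support, this map is uniformly close to the identity, and equals the identity near $Q_1'\cup Q_2'$. Precomposing $\psi_1$ with it makes $D\psi_1$ conformal along $e$.

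If $\psi$ is close to $\psi_0$, then the similarities $\psi|Q_i$ are $C^1$-close to $\psi_0|Q_i$. A fixed partition of unity therefore gives a smooth embedding $\psi_2$ of a neighborhood of $\overline{U_1}\cup Q_1'\cup Q_2'$ that is $C^1$-close to $\psi_1$ and equals $\psi$ on $Q_1'\cup Q_2'$. It is an $\eta$-similarity on $B(x,\delta)$ for every $x\in e$, where $\delta$ depends only on $\psi_1$ and $\eta$.

Define $\xi=\psi^{-1}\circ\psi_2$ on $U_1$, and $\xi=\id$ on $U_2$. Both formulas give the identity near $\overline{U_1}\cap\overline{U_2}$. So, if the approximations are close enough, $\xi$ is an embedding close to the identity, with bounded dilatation. By Theorem \ref{thm:Sul}, it agrees on $\partial R$, and on a fixed compact neighborhood of $e$, with a homeomorphism of $\R^3$ of bounded dilatation. This homeomorphism preserves $R$. Let $\chi$ equal it on $R$, and equal the identity elsewhere. Then $\psi\circ\chi=\psi_2$ on a fixed neighborhood of $e$, which proves (ii) after decreasing $\delta$.
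\end{proof}

\end{document}
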